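\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Cp}{\mathscr{C}_p}
\newcommand{\Ga}{\mathscr{G}^1}

\title{A short proof of the large time behaviour of mild solutions\\ of HJB equations in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Madec and Richou proved that the mild solution of a semilinear HJB equation on a Hilbert space satisfies $u(T,x)-\lambda T-v(x)\to L$ at an exponential rate, where $(v,\lambda)$ solves the ergodic equation. We give a short proof under the same assumptions. Two elementary estimates show that the solution map of the finite horizon BSDE is a strict contraction modulo constants. The ergodic solution, the limit and the rate all follow from this one inequality, without coupling, gradient estimates, compactness or vanishing discount. For data of growth $\mu$, the weight in the error bound improves from $1+|x|^{2+\mu}$ to $1+|x|^{\max(1,\mu)}$.
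\end{abstract}

\section{Introduction}

Let $H$ and $\Xi$ be real separable Hilbert spaces. This note deals with the behaviour, as $t\to+\infty$, of the mild solution of
\begin{equation}\label{HJB}
\left\{
\begin{array}{ll}
\partial_t u(t,x)=\LL u(t,x)+f(x,\nabla u(t,x)G), & (t,x)\in\R_+\times H,\\
u(0,x)=g(x), & x\in H.
\end{array}\right.
\end{equation}
Here $\LL h(x)=\frac12\operatorname{Tr}(GG^*\nabla^2h(x))+\langle Ax+F(x),\nabla h(x)\rangle$ is the formal generator of
\[
\der X_t=(AX_t+F(X_t))\,\der t+G\,\der W_t,
\]
and $W$ is a cylindrical Wiener process on $\Xi$. The semigroup $e^{tA}$ is exponentially stable, $F$ is bounded, $G$ is invertible, $f$ is Lipschitz in its second variable, and $g$ and $f(\cdot,0)$ are continuous and grow at most like $|x|^\mu$. Let $(v,\lambda)$ solve the ergodic equation
\begin{equation}\label{EHJB}
\LL v(x)+f(x,\nabla v(x)G)=\lambda,\qquad v(0)=0.
\end{equation}
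The main theorem of Hu, Madec and Richou \cite[Theorem 4.4]{HMR} states that, for some $L\in\R$ and some $\hat\eta>0$,
\begin{equation}\label{HMRbound}
|u(T,x)-\lambda T-v(x)-L|\le C(1+|x|^{2+\mu})e^{-\hat\eta T}.
\end{equation}

We prove this as follows. Write $S_tg=u(t,\cdot)$. By the usual linearisation of BSDEs, $S_tg(x)-S_th(x)$ is the average of $g-h$ under the law of $X_t$ with an additional bounded drift. At a suitable time $\tau$, these laws have controlled moments. If $x$ lies in a fixed ball, they also give mass at least $\delta>0$ to every set that carries half of one fixed Gaussian measure. One of the sets $\{g-h\le c\}$ and $\{g-h\ge c\}$ is such a set, so averaging improves either the upper or the lower bound on $g-h$. This makes $S_\tau$ a strict contraction modulo constants. Its fixed point is $v$, and iterating it gives \eqref{HMRbound}.

The proof in \cite{HMR} starts from the solution of the ergodic BSDE (EBSDE), which is built by vanishing discount as in \cite{FHT,DHT}. It uses the coupling estimate of \cite{DHT}, extended to discontinuous drifts by a double approximation. It then needs a gradient bound, obtained from the Bismut--Elworthy formula and a singular Gronwall lemma, followed by an extraction of subsequences and an identification of their limits. None of these steps is needed here. Results of the same type have since been obtained through EBSDEs for Neumann problems \cite{HM}, multiplicative noise \cite{HL} and McKean--Vlasov dynamics \cite{DR}, and through coupling by reflection in finite dimension \cite{Con}.

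The plan of contracting modulo constants is not new. It is classical in dynamic programming, where it goes back to White \cite{Whi}. Tuning a weighted norm to get a contraction in one step is the idea of Hairer and Mattingly's proof of Harris' theorem \cite{HaM}. The works closest to ours carry that idea over to nonlinear problems. Shen, Stannat and Obermayer \cite{SSO} treat nonlinear Markov operators under a Doeblin condition. Anugu and Pang \cite{AP} treat relative value iteration for controlled diffusions in $\R^d$, by checking a minorisation and applying \cite{HaM}. Zhao and Zhao \cite{ZZ} treat sublinear semigroups under a local contraction of oscillations, which they verify in $\R^d$ from parabolic Harnack inequalities.

Our argument is shorter than these in two places. The local input is one Cauchy--Schwarz inequality, valid in any dimension, instead of a minorisation or a parabolic Harnack inequality. The contraction is then a single chain of inequalities at one starting point, whereas \cite{HaM,SSO,ZZ} compare pairs of points in two regimes. The tools for these two steps are also borrowed. Combining a Girsanov shift with H\"older's inequality is the method of Arnaudon, Thalmaier and Wang \cite{ATW} for dimension-free Harnack inequalities; see \cite{ORW} for Ornstein--Uhlenbeck processes. The alternative between two level sets is familiar from De Giorgi's oscillation lemma \cite{DG}. No result from the papers mentioned so far is used in our proofs.

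Section~2 fixes the notation. Section~3 proves the two estimates on the forward process and recalls standard facts on BSDEs in finite horizon. Section~4 contains the contraction and the theorem. Section~5 draws the consequence for optimal control.

\section{Notations}

Norms of vectors and operator norms are written $|\cdot|$, and the Hilbert--Schmidt norm is written $|\cdot|_{L_2}$. We identify $\Xi^*$ with $\Xi$ and write $zk$ for the scalar product of $z,k\in\Xi$. The process $W$ is defined on a complete probability space $(\Omega,\F,\Pb)$, and $(\F_t)$ is its augmented natural filtration.

For $p\ge1$, $\Cp$ is the space of continuous functions $\phi:H\to\R$ such that $\phi(x)/(1+|x|^p)$ is bounded. A map on $H$ is of class $\Ga$ if it is continuous and G\^ateaux differentiable with a strongly continuous derivative. For a measure $\pi$ on $H$ we write $\pi[\phi]=\int\phi\,\der\pi$.

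\section{Preliminaries}

The following two hypotheses are in force throughout.

\begin{hypo}\label{H1}
There are constants $\eta>0$, $M\ge1$ and $\gamma\in[0,1/2)$ such that:
\begin{enumerate}
\item $A$ generates a $C_0$-semigroup on $H$, with $|e^{tA}|\le Me^{-\eta t}$ and $|e^{tA}|_{L_2}\le Mt^{-\gamma}$ for $t>0$;
\item $G:\Xi\to H$ is a bounded linear operator with a bounded inverse;
\item $F:H\to H$ is bounded, Lipschitz and of class $\Ga$.
\end{enumerate}
\end{hypo}

\begin{hypo}\label{H2}
The function $f:H\times\Xi\to\R$ is continuous in its first variable, and there are constants $l,\mu,C_f\ge0$ such that, for all $x,z,z'$,
\[
|f(x,z)-f(x,z')|\le l|z-z'|,\qquad |f(x,0)|\le C_f(1+|x|^\mu).
\]
\end{hypo}

These are the assumptions of \cite{HMR}, except that we do not require $\langle Ax,x\rangle\le-\eta|x|^2$. From now on, $p$ is any real number with $p\ge\max(1,\mu)$.

\subsection{The forward SDE with a bounded extra drift}

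Let $X^x$ be the unique continuous adapted solution (see \cite[Chapter 7]{DZ}) of
\[
X^x_t=e^{tA}x+\int_0^te^{(t-s)A}F(X_s^x)\,\der s+\int_0^te^{(t-s)A}G\,\der W_s .
\]
Fix $t\ge0$, and let $\beta$ be a predictable $\Xi$-valued process with $|\beta|\le l$. By Girsanov's theorem, $W^\beta=W-\int_0^\cdot\beta_s\,\der s$ is a cylindrical Wiener process on $[0,t]$ under the probability $\Pb^\beta$ with density $\exp(\int_0^t\beta_s\,\der W_s-\frac12\int_0^t|\beta_s|^2\der s)$. We set
\[
\Pi_t(x)=\{\text{law of }X_t^x\text{ under }\Pb^\beta\ :\ |\beta|\le l\}.
\]
The process $b=\beta+G^{-1}F(X^x)$ is bounded by $\bar l:=l+|G^{-1}|\sup|F|$, and
\begin{equation}\label{split}
X_t^x=e^{tA}x+\xi_t,\qquad \xi_t=\int_0^te^{(t-s)A}G\,(b_s\,\der s+\der W_s^\beta).
\end{equation}
The $\der s$ part of $\xi_t$ is bounded by $M|G|\bar l/\eta$. Under $\Pb^\beta$, the other part is a centred Gaussian variable. Since $|e^{sA}|_{L_2}\le|e^{sA/2}|\,|e^{sA/2}|_{L_2}$, its second moment is at most $M^4|G|^2\int_0^\infty e^{-\eta s}(s/2)^{-2\gamma}\der s<\infty$. Hence for each $q\ge1$ there is $K_q\in(0,\infty)$, depending only on $q,\eta,M,\gamma,|G|,\bar l$, such that
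\begin{equation}\label{moments}
\E^\beta|2\xi_t|^q\le K_q\qquad\text{for all }t,\ x,\ \beta .
\end{equation}

We now fix the constants and the weight:
\begin{equation}\label{constants}
\tau=\frac{\log(4M)}{\eta},\quad
\kappa=\bar l+\frac{8K_1M|G^{-1}|}{\tau},\quad
\delta=\frac{e^{-\tau\kappa^2}}{4},\quad
U(x)=\frac\delta4\Big(\frac{|x|}{K_1}+\frac{|x|^p}{K_p}\Big).
\end{equation}
The linear term in $U$ is what allows $\delta$ to be independent of $p$. Let $\nu$ be the law of $\int_0^\tau e^{(\tau-s)A}G\,\der W_s$ under $\Pb$.

\begin{lemma}\label{forward}
For all $x\in H$, $t\ge0$ and $\pi\in\Pi_t(x)$,
\begin{equation}\label{alltime}
\pi[1+U]\le(2M)^p(1+U(x)).
\end{equation}
If $t=\tau$ and $B$ is a Borel set with $\nu(B)\ge1/2$, then
\begin{equation}\label{two}
\pi[U]\le\tfrac14\delta+\tfrac14U(x),\qquad \pi(B)\ge\delta-\tfrac12U(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi$ be the law of $X^x_t$ under $\Pb^\beta$. Since $U$ is convex, \eqref{split} and \eqref{moments} give
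\[
\pi[U]\le\tfrac12U(2e^{tA}x)+\tfrac12\E^\beta U(2\xi_t)\le\tfrac12U(2e^{tA}x)+\tfrac14\delta .
\]
Now $|2e^{tA}|\le2M$ yields \eqref{alltime}, and $|2e^{\tau A}|\le1/2$ yields the first inequality in \eqref{two}.

The second inequality is trivial if $|x|\ge8K_1$, because then $U(x)\ge2\delta$. If $|x|<8K_1$, we absorb the starting point into the drift. The process $k_s=b_s+\tau^{-1}G^{-1}e^{sA}x$ is bounded by $\kappa$, and \eqref{split} reads
\[
X_\tau^x=\int_0^\tau e^{(\tau-s)A}G\,(k_s\,\der s+\der W_s^\beta).
\]
Put $D=\exp(-\int_0^\tau k_s\,\der W_s^\beta-\frac12\int_0^\tau|k_s|^2\der s)$. By Girsanov's theorem, $X_\tau^x$ has law $\nu$ under $D\cdot\Pb^\beta$. Moreover $D^2$ is $\exp(\int_0^\tau|k_s|^2\der s)$ times a stochastic exponential, so $\E^\beta D^2\le e^{\tau\kappa^2}$. By the Cauchy--Schwarz inequality,
\[
\tfrac14\le\nu(B)^2=\big(\E^\beta[D\,\mathbf 1_B(X_\tau^x)]\big)^2\le e^{\tau\kappa^2}\pi(B).
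\]
Thus $\pi(B)\ge\delta$.
\end{proof}

\subsection{The BSDE}

For $g\in\Cp$ and $T\ge0$, consider
\begin{equation}\label{BSDE}
Y_s^{T,x}=g(X_T^x)+\int_s^Tf(X_r^x,Z_r^{T,x})\,\der r-\int_s^TZ_r^{T,x}\,\der W_r,\qquad 0\le s\le T.
\end{equation}
We use the classical theory of Lipschitz BSDEs on a bounded interval (see \cite{EPQ}, and \cite[Section 4]{FT1} for cylindrical noise). A BSDE with terminal value $\zeta\in L^2$ and a generator $\psi(s,z)$ that is $l$-Lipschitz in $z$, with $\E\int_0^T|\psi(s,0)|^2\der s<\infty$, has a unique square integrable solution. Two such solutions satisfy
\begin{equation}\label{stability}
\E\sup_{s\le T}|Y_s-Y_s'|^2\le C_{l,T}\,\E\Big[|\zeta-\zeta'|^2+\int_0^T|\psi(s,Z_s)-\psi'(s,Z_s)|^2\der s\Big],
\end{equation}
with $C_{l,T}$ nondecreasing in $T$. In particular \eqref{BSDE} has a unique solution, and we define
\[
S_Tg(x)=Y_0^{T,x}.
\]
The next two lemmas are standard. We recall their proofs.

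\begin{lemma}\label{flow}
Let $g\in\Cp$. Then $S_tg\in\Cp$, the map $t\mapsto S_tg(0)$ is locally bounded, and $Y_s^{T,x}=S_{T-s}g(X_s^x)$. Moreover $S_{s+t}g=S_sS_tg$, and $S_t(g+c)=S_tg+c$ for $c\in\R$.
\end{lemma}

\begin{proof}
Comparing with zero data in \eqref{stability} and using \eqref{moments}, we get $|S_tg(x)|\le C_T(1+|x|^p)$ for $t\le T$. Gronwall's lemma gives $|X_s^x-X_s^{x'}|\le C_T|x-x'|$ for $s\le T$, so $S_tg$ is continuous by \eqref{stability} and dominated convergence.

Now start the forward equation at time $s$ from an $\F_s$-measurable $\chi\in L^{2p}$. The corresponding BSDE on $[s,T]$ has value $S_{T-s}g(\chi)$ at time $s$. This holds for finitely valued $\chi$ by uniqueness and time homogeneity, and extends to all $\chi$ by the continuity argument just given. Taking $\chi=X_s^x$ gives the formula for $Y_s^{T,x}$. The last two identities follow by uniqueness.
\end{proof}

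\begin{lemma}\label{linear}
For $g,h\in\Cp$, $t\ge0$ and $x\in H$, there is $\pi\in\Pi_t(x)$ such that
\[
S_tg(x)-S_th(x)=\pi[g-h].
\]
\end{lemma}

\begin{proof}
Let $(Y,Z)$ and $(Y',Z')$ solve \eqref{BSDE} on $[0,t]$ for $g$ and for $h$. Set
\[
\beta_s=\frac{f(X_s^x,Z_s)-f(X_s^x,Z_s')}{|Z_s-Z_s'|^2}\,(Z_s-Z_s'),
\]
with $\beta_s=0$ when $Z_s=Z_s'$. Then $|\beta|\le l$ and
\[
Y_0-Y_0'=(g-h)(X_t^x)-\int_0^t(Z_s-Z_s')\,\der W_s^\beta .
\]
The density of $\Pb^\beta$ is square integrable, so $\E^\beta(\int_0^t|Z_s-Z_s'|^2\der s)^{1/2}<\infty$ and the stochastic integral is centred under $\Pb^\beta$. Taking expectations under $\Pb^\beta$ gives the claim.
\end{proof}

The link with \eqref{HJB} is \cite[Theorem 4.2]{FT2}. It states that $u(t,x)=S_tg(x)$ is the unique mild solution of \eqref{HJB}, that $u(t,\cdot)$ is of class $\Ga$ with a gradient of polynomial growth for $t>0$, and that $Z_s^{T,x}=\nabla u(T-s,X_s^x)G$. Here \emph{mild} means that
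\[
u(t,x)=\E\, g(X_t^x)+\int_0^t\E\, f\big(X_s^x,\nabla u(t-s,X_s^x)G\big)\,\der s,
\]
in the class of continuous functions of polynomial growth that are $\Ga$ in $x$ for $t>0$, with $|\nabla u(t,x)|\le k(t)(1+|x|^C)$ for some locally integrable $k$. We use this finite horizon result only to read our conclusions as statements on PDEs.

\subsection{The EBSDE}

Let $v$ be a continuous function of polynomial growth with $v(0)=0$, and let $\lambda\in\R$. We call $(v,\lambda)$ a \emph{Markovian solution} of the EBSDE if, for each $x$, the process $Y^x=v(X^x)$ satisfies
\begin{equation}\label{EBSDE}
Y_s^x=Y_T^x+\int_s^T\big(f(X_r^x,Z_r^x)-\lambda\big)\,\der r-\int_s^TZ_r^x\,\der W_r,\qquad 0\le s\le T<\infty,
\end{equation}
for some predictable $Z^x$ with $\E\int_0^T|Z_r^x|^2\der r<\infty$ for all $T$. The process $Z^x$ is determined by $Y^x$. The solution considered in \cite{HMR} is of this kind.

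\begin{lemma}\label{eigen}
Such a pair $(v,\lambda)$ is a Markovian solution if and only if $S_tv=v+\lambda t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
If \eqref{EBSDE} holds, then $(Y_s^x+\lambda(T-s),Z_s^x)$ solves \eqref{BSDE} with $g=v$, so $S_Tv=v+\lambda T$. Conversely, if $S_tv=v+\lambda t$ for all $t$, then by Lemma~\ref{flow} the solution of \eqref{BSDE} with $g=v$ is $Y_s^{T,x}=v(X_s^x)+\lambda(T-s)$. This is \eqref{EBSDE} on $[0,T]$. The processes $Z^{T,x}$ are consistent in $T$, since they represent the martingale part of $v(X^x)$.
\end{proof}

In that case $v=S_1v-\lambda$ is of class $\Ga$, $Z^x=\nabla v(X^x)G$, and $v+\lambda t$ is a mild solution of \eqref{HJB} with $g=v$. The last property is the definition of a mild solution of \eqref{EHJB}.

\section{Large time behaviour}

\begin{theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $p\ge\max(1,\mu)$.
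\begin{enumerate}
\item The EBSDE has a unique Markovian solution $(v,\lambda)$, and $v\in\Cp$.
\item Let $g$ be continuous with $|g(x)|\le C_g(1+|x|^p)$. There is $L\in\R$ such that, for all $x\in H$ and $T\ge0$,
\begin{equation}\label{rate}
|Y_0^{T,x}-\lambda T-Y_0^x-L|=|u(T,x)-\lambda T-v(x)-L|\le C(1+|x|^p)e^{-\hat\eta T}.
\end{equation}
\end{enumerate}
The rate is $\hat\eta=\delta/(4\tau)$, with $\delta$ and $\tau$ as in \eqref{constants}. It depends only on $\eta,M,\gamma,|G|,|G^{-1}|$ and $\bar l$. The constant $C$ depends only on these quantities and on $p,C_f,C_g$.
\end{theorem}

Taking $p=\max(1,\mu)\le2+\mu$ gives \eqref{HMRbound}. As in \cite{HMR}, the rate does not depend on $g$ or $\mu$, and it depends on $f$ only through $l$.

For the proof, set
\[
\|\phi\|=\sup_{x\in H}\frac{|\phi(x)|}{1+U(x)},\qquad \|\phi\|_*=\min_{c\in\R}\|\phi-c\|,\qquad \rho=1-\frac\delta4\in\Big[\frac34,1\Big).
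\]
Then $(\Cp,\|\cdot\|)$ is a Banach space, and so is its quotient $(\Cp/\R,\|\cdot\|_*)$ by the constant functions.

\begin{lemma}\label{contraction}
For all $g,h\in\Cp$, we have $\|S_\tau g-S_\tau h\|_*\le\rho\,\|g-h\|_*$.
\end{lemma}

\begin{proof}
Write $g-h=c+a\phi$ with $c\in\R$, $a=\|g-h\|_*$ and $|\phi|\le1+U$. Exchanging $g$ and $h$ if necessary, we may assume that $B=\{\phi\le0\}$ has $\nu(B)\ge1/2$. We have
\[
-1-U\le\phi\le1-\mathbf 1_B+U.
\]
Fix $x$, and take $\pi\in\Pi_\tau(x)$ from Lemma~\ref{linear}, so that $S_\tau g(x)-S_\tau h(x)=c+a\pi[\phi]$. Integrating against $\pi$ and using \eqref{two}, we get
\[
-1-\tfrac14\delta-\tfrac14U(x)\ \le\ \pi[\phi]\ \le\ 1-\tfrac34\delta+\tfrac34U(x).
\]
Hence $|\pi[\phi]+\frac12\delta|\le1-\frac14\delta+\frac34U(x)\le\rho(1+U(x))$. Since $x$ is arbitrary,
\[
\big\|S_\tau g-S_\tau h-(c-\tfrac12a\delta)\big\|\le\rho a.\qedhere
\]
\end{proof}

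\begin{proof}[Proof of Theorem \ref{main}]
\emph{The ergodic solution.} By Lemmas \ref{flow} and \ref{contraction}, $S_\tau$ induces a strict contraction of $\Cp/\R$. It therefore has a unique fixed class. Let $v$ be the representative with $v(0)=0$. As $S_t$ commutes with $S_\tau$, the class of $S_tv$ is fixed too, so $S_tv=v+\Lambda(t)$ for some $\Lambda(t)\in\R$. By Lemma~\ref{flow}, $\Lambda$ is additive and locally bounded, whence $\Lambda(t)=\lambda t$ for some $\lambda$. By Lemma~\ref{eigen}, $(v,\lambda)$ is a Markovian solution.

Any other Markovian solution $(v',\lambda')$ gives a fixed class in $\mathscr C_{p'}/\R$ for some $p'\ge p$. Uniqueness of the fixed class in that space forces $v'=v$, and then $\lambda'=\lambda$.

\emph{Convergence.} Let $w_T=S_Tg-S_Tv=S_Tg-\lambda T-v$ and $a=\|g-v\|_*$. Iterating Lemma~\ref{contraction}, we find constants $c_n$ such that
\[
|w_{n\tau}-c_n|\le a\rho^n(1+U),\qquad n\ge0.
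\]
For $T\ge n\tau$, Lemma~\ref{linear} applied to $S_{n\tau}g$ and $S_{n\tau}v$ gives $w_T(x)=\pi[w_{n\tau}]$ for some $\pi\in\Pi_{T-n\tau}(x)$. By \eqref{alltime},
\begin{equation}\label{cauchy}
|w_T(x)-c_n|\le(2M)^pa\rho^n(1+U(x))\qquad\text{for all }T\ge n\tau.
\end{equation}
Taking $x=0$, we see that $w_T(0)$ is Cauchy as $T\to+\infty$, and that its limit $L$ satisfies $|L-c_n|\le(2M)^pa\rho^n$. Now take $n=\lfloor T/\tau\rfloor$ in \eqref{cauchy}. Since $\rho^n\le\rho^{T/\tau-1}\le\frac43e^{-\hat\eta T}$,
\[
|w_T(x)-L|\le3(2M)^pa\,(1+U(x))\,e^{-\hat\eta T},
\]
which is \eqref{rate}.

Finally, $\|v\|_*=\|S_\tau v\|_*\le\rho\|v\|_*+\|S_\tau0\|$, so $a\le\|g\|+\|S_\tau0\|/(1-\rho)$. Bounding $\|S_\tau0\|$ by \eqref{stability} and \eqref{moments} gives the stated dependence of $C$.
\end{proof}

\begin{rema}
The measure $\pi$ in Lemma~\ref{linear} is chosen separately for each $x$, and we never compose such measures. The drift $\beta$ therefore need not be a function of the state, and $\pi$ need not be measurable in $x$. This is why no representation of $Z$ and no approximation of the drift enter the proof.
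\end{rema}

\section{Application to an ergodic control problem}

We close with the control interpretation given in \cite[Section 5]{HMR}. Let $\mathcal A$ be a separable metric space, and let $R:\mathcal A\to H$ be bounded and measurable. Let $\ell:H\times\mathcal A\to\R$ be measurable, continuous in $x$ uniformly in $\alpha\in\mathcal A$, and such that $|\ell(x,\alpha)|\le C_f(1+|x|^\mu)$. A control is a predictable $\mathcal A$-valued process $\alpha$. With $\beta=G^{-1}R(\alpha)$ and $g\in\Cp$, its cost is
\[
J^T(x,\alpha)=\E^\beta\Big[\int_0^T\ell(X_s^x,\alpha_s)\,\der s+g(X_T^x)\Big].
\]
The Hamiltonian $f(x,z)=\inf_{\alpha\in\mathcal A}\{\ell(x,\alpha)+zG^{-1}R(\alpha)\}$ satisfies Hypothesis~\ref{H2} with $l=\sup|G^{-1}R|$.

\begin{corollary}
Let $v,\lambda,L$ be given by Theorem~\ref{main} for this $f$. Then
\[
\Big|\inf_\alpha J^T(x,\alpha)-\lambda T-v(x)-L\Big|\le C(1+|x|^p)e^{-\hat\eta T},
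\qquad
\inf_\alpha\,\limsup_{T\to+\infty}\frac{J^T(x,\alpha)}{T}=\lambda .
\]
\end{corollary}

\begin{proof}
Write $Z=Z^{T,x}$. Taking the expectation of \eqref{BSDE} under $\Pb^\beta$, we get
\[
J^T(x,\alpha)-S_Tg(x)=\E^\beta\int_0^T\big(\ell(X_s^x,\alpha_s)+Z_sG^{-1}R(\alpha_s)-f(X_s^x,Z_s)\big)\,\der s,
\]
and the integrand is nonnegative. As $f$ is an infimum of continuous functions on the separable space $H\times\Xi$, this infimum can be restricted to a fixed sequence in $\mathcal A$. Let $\alpha_s$ be the first term of the sequence that makes the integrand smaller than a given $\varepsilon>0$. This defines a control, so $\inf_\alpha J^T(x,\alpha)=S_Tg(x)$, and the first claim is \eqref{rate}.

By \eqref{alltime}, the terminal cost is bounded in $T$, so for the second claim we may take $g=v$. Then $S_Tg=v+\lambda T$, and $Z=Z^x$ does not depend on $T$. Every control has $J^T\ge v(x)+\lambda T$, and the control just built has $J^T\le v(x)+(\lambda+\varepsilon)T$ for all $T$.
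\end{proof}

\end{document}
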